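\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\SSS}{\mathbb S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Sum-Product Bounds for\\ Dual and Double Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hase-Liu and Sheffer gave sum-product bounds for sets of $n$ dual numbers or double numbers with multiplicity $n^\alpha$.
We derive all of these bounds from one inequality, whose proof is elementary, self-contained, and the same for both number systems.
The inequality also gives the stronger estimate $\max\{|A+A|,|AA|\}=\Omega^*(n^{\min\{4/3,\,(3-\alpha)/2\}})$, which is superlinear for every $\alpha<1$.
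\end{abstract}

\section{Introduction}

Apart from $\mathbb C$, there are two unital algebras of dimension two over $\RR$.
The \emph{dual numbers} $\DD$ consist of the expressions $a_1+a_2\eps$ with $a_1,a_2\in\RR$ and $\eps^2=0$.
The \emph{double numbers} $\SSS$ consist of the expressions $a_1+a_2j$ with $j^2=1$.
Both algebras have zero divisors, so two distinct lines over them may share infinitely many points.
This obstructs the usual geometric approaches to sums and products.
In this note we avoid the obstruction by working only with real lines.

\parag{The sum-product problem.}
For finite subsets $X,Y$ of a ring, write
\[ X+Y=\{x+y : x\in X,\ y\in Y\} \quad\text{ and }\quad XY=\{xy : x\in X,\ y\in Y\}. \]
Erd\H os and Szemer\'edi \cite{ES83} asked how small $\max\{|A+A|,|AA|\}$ can be.
For a set of $n$ reals, Elekes \cite{Elekes97} obtained the bound $\Omega(n^{5/4})$ and Solymosi \cite{Soly09} obtained $\Omega^*(n^{4/3})$.
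A star in $\Omega^*(\cdot)$ or $O^*(\cdot)$ hides a factor of $n^{o(1)}$.
In our own results and proofs, this factor is always a fixed power of $\log n$.
Later work raised the exponent slightly, with a recent preprint of Jia and Shen \cite{JS26} reaching $1.338794$.
Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ26} showed that the true exponent over $\RR$ is smaller than $2$.

\parag{Dual and double numbers.}
Over $\DD$ some hypothesis is needed, since $\{1+\eps,1+2\eps,\ldots,1+n\eps\}$ determines only $2n-1$ sums and $2n-1$ products.
Following Hase-Liu and Sheffer \cite{HS20}, a set $A\subset\DD$ has \emph{multiplicity} $M$ if the map $a\mapsto a_1$ is at most $M$-to-one on $A$.
A set $A\subset\SSS$ has multiplicity $M$ if both $a\mapsto a_1+a_2$ and $a\mapsto a_1-a_2$ are at most $M$-to-one on $A$.
The following statement combines Theorems 1.1 and 1.2 of their paper.

\begin{theorem}[Hase-Liu and Sheffer] \label{th:HS}
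Let $0\le\alpha<\kappa=(39-\sqrt{721})/20$ and let $\rho>0$.
Every $n$-element subset $A$ of $\DD$ or of $\SSS$ with multiplicity $n^\alpha$ satisfies
\[ \max\{|A+A|,|AA|\}=\begin{cases}
\Omega^*\left(n^{(4-2\alpha)/3}\right), & 0\le\alpha<1/8,\\[1mm]
\Omega\left(n^{5/4-\rho}\right), & 1/8\le\alpha<1/3,\\[1mm]
\Omega^*\left(n^{3/2-5\alpha/8}\right), & 1/3\le\alpha<1/2,\\[1mm]
\Omega\left(n^{9/4-39\alpha/16+5\alpha^2/8-\rho}\right), & 1/2\le\alpha<\kappa.
\end{cases} \]
\end{theorem}

We prove a single inequality that covers all four ranges.

\begin{theorem} \label{th:Main}
Every $n$-element subset $A$ of $\DD$ or of $\SSS$ with multiplicity $M\le n/4$ satisfies
\[ |A+A|^2|AA|+Mn|A+A||AA|=\Omega^*(n^4). \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:HS} from Theorem \ref{th:Main}]
For any $\alpha<1$ and large $n$, we may take $M=n^\alpha$.
One of the two terms on the left is $\Omega^*(n^4)$, so
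\begin{equation} \label{eq:Max}
\max\{|A+A|,|AA|\}=\Omega^*\left(n^{\min\{4/3,\,(3-\alpha)/2\}}\right).
\end{equation}
When $\alpha<1/3$ the exponent is $4/3$, which gives the first two bounds.
When $\alpha\ge1/3$ the other two follow from
\[ \frac{3-\alpha}{2}>\frac32-\frac{5\alpha}{8}
\quad\text{ and }\quad
\frac94-\frac{39\alpha}{16}+\frac{5\alpha^2}{8}=\left(\frac32-\alpha\right)\left(\frac32-\frac{5\alpha}{8}\right), \]
since $3/2-\alpha\le1$ in the last range.
\end{proof}

\parag{The approach.}
We project $A$ to $\RR$ and run Solymosi's argument on the image.
If the fibers of the projection have size $k$, this loses a factor of $k$ in the bound for $|A+A|^2|AA|$.
We recover the loss by showing that $|X+Y||YZ|$ is large for most triples of fibers $X,Y,Z$.
Large products of fibers force the image to have few products, and large sums of fibers force it to have few sums.
Solymosi's argument benefits from either.

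\parag{Connections to previous works.}
The proof in \cite{HS20} classifies the families of lines in $\DD^2$ and in $\SSS^2$ that have an infinite intersection.
It then combines the Solymosi--Tao incidence bound in $\RR^4$ \cite{ST12} with the Szemer\'edi--Trotter theorem \cite{ST83}, in a case analysis involving four dyadic parameters.
The first and last ranges of $\alpha$ have separate arguments.
We need neither the classification nor these two incidence theorems, and we use no result of \cite{HS20}.\footnote{As we read the arXiv version of \cite{HS20}, its incidence argument gives the smaller of the exponents $5/4-\rho$ and $3/2-5\alpha/8$. This is below the stated exponent when $1/3\le\alpha<2/5$. We prove Theorem \ref{th:HS} as stated, including this range.}
We do borrow two of its ideas: applying Solymosi's argument after a projection to $\RR$, and counting real incidences inside the fibers of that projection.

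The reduction to fibers of equal size appears in work of Mudgal \cite{Mudgal21} on diagonal matrices.
Given a sum-product exponent $1+\delta$ over $\RR$, he obtains the exponent $1+\delta/2$ over $\SSS\cong\RR\times\RR$ with no multiplicity assumption.
This is stronger than \eqref{eq:Max} for double numbers with $\alpha\ge 2/3$.
In our setting, the same reduction gives the exponent $1+\delta(1-\alpha)$.
That slightly exceeds $4/3$ for very small $\alpha$, but to recover Theorem \ref{th:HS} at $\alpha=1/3$ one would need $\delta\ge7/16$, far beyond what is known.

Our three lemmas also have clear sources.
Lemma \ref{le:Grid} is a special case of the Szemer\'edi--Trotter theorem, and proving it by counting close pairs is a known technique (see Solymosi \cite{Soly05} and Solymosi and Tardos \cite{SoTa07}).
Lemma \ref{le:Fibers} is a variant of Elekes' argument \cite{Elekes97}.
Lemma \ref{le:Energy} is Solymosi's energy bound \cite{Soly09}, modified to allow exceptional sums.

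\section{Fibers and their projections} \label{sec:Fibers}

This section contains the three lemmas.
Section \ref{ssec:Grid} bounds incidences in a real grid, Section \ref{ssec:Elekes} applies this bound to sums and products of fibers, and Section \ref{ssec:Soly} gives the estimate that we use on the projection.

To treat both number systems at once, we define maps $\pi,\chi$ to $\RR$ and an element $e$ by
\[ \begin{array}{llll}
\text{in }\DD: & \pi(a)=a_1, & \chi(a)=a_1, & e=\eps,\\[1mm]
\text{in }\SSS: & \pi(a)=a_1+a_2, & \chi(a)=a_1-a_2, & e=1-j.
\end{array} \]
In both cases $\pi$ and $\chi$ are ring homomorphisms, and
\begin{equation} \label{eq:Algebra}
\ker\pi=\RR e, \qquad ae=\chi(a)e \quad\text{for every }a.
\end{equation}
An element $a$ is invertible exactly when $\pi(a)\chi(a)\neq0$.
A set has multiplicity $M$ exactly when $\pi$ and $\chi$ are at most $M$-to-one on it.
By a \emph{fiber} we mean a finite set of invertible elements on which $\pi$ is constant.

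\subsection{Lines in a real grid} \label{ssec:Grid}

A \emph{$k\times k$ grid} is a Cartesian product of two sets of $k$ real numbers.
A line in $\RR^2$ is \emph{$r$-rich} if it contains at least $r$ points of the grid.
An \emph{incidence} is a pair consisting of a grid point and a line through it.

\begin{lemma} \label{le:Grid}
For every real $r\ge2$, a $k\times k$ grid has $O(k^4/r^2)$ incidences with its $r$-rich lines.
\end{lemma}
\begin{proof}
Number the columns and the rows from $1$ to $k$ in increasing order.
Define the distance between two grid points as the absolute difference of their column numbers plus that of their row numbers.
Call two distinct points \emph{close} if their distance is at most $8k/r$.
Each point is close to $O(k^2/r^2)$ others, so there are $O(k^4/r^2)$ close pairs.

Consider a line with $t\ge r$ grid points.
The row and column numbers are monotone along it, so the $t-1$ distances between consecutive points sum to at most $2k$.
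At least half of these distances are therefore at most $4k/(t-1)\le 8k/r$.
Hence the line contains at least $(t-1)/2\ge t/4$ close pairs.
Each close pair lies on only one line, and the lemma follows by summing over the $r$-rich lines.
\end{proof}

\subsection{Adapting Elekes' argument to fibers} \label{ssec:Elekes}

Fibers $X,Y,Z$ of size $k$ always satisfy $|X+Y||YZ|\ge k^2$.
Once $X$ and $Z$ are fixed, few choices of $Y$ come near this bound.

\begin{lemma} \label{le:Fibers}
Let $X,Z$ be fibers of size $k$, and let $0<L\le k/4$.
Let $Y_1,\ldots,Y_t$ be disjoint $k$-element subsets of a set with multiplicity $M$.
If $|X+Y_i||Y_iZ|\le Lk^2$ for every $i$, then $t=O(ML^2/k)$.
\end{lemma}
\begin{proof}
Fix $a_0\in X$ and $c_0\in Z$.
Since $\pi$ is constant on $X$ and on $Z$, for every $(a,c)\in X\times Z$ there are unique $u,w\in\RR$ with
\[ a=a_0+ue \quad\text{ and }\quad c^{-1}=c_0^{-1}+we. \]
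This identifies $X\times Z$ with a $k\times k$ grid.
To a triple $(a,b,c)\in X\times Y_i\times Z$ we assign the \emph{point} $(u,w)$ and the \emph{label} $(s,p)=(a+b,bc)$.
We have $a+pc^{-1}=s$, which by \eqref{eq:Algebra} reads
\[ \bigl(u+\chi(p)w\bigr)e=s-a_0-pc_0^{-1}. \]
Thus the points of all triples with label $(s,p)$ lie on one real line $\ell_{s,p}$, of the form $u+\chi(p)w=\text{const}$.
Distinct triples with this label have distinct points, because $b=s-a$.

Set $r=k/(2L)\ge2$.
For a fixed $i$, the $k^3$ triples have at most $Lk^2$ labels.
The labels that occur fewer than $r$ times account for at most $k^3/2$ of these triples.
For each of the other triples, the line $\ell_{s,p}$ is $r$-rich.
Taking all $i$ together, at least $tk^3/2$ triples give an incidence between a grid point and an $r$-rich line.

Each incidence comes from at most $M$ triples.
Indeed, the point determines $a$ and $c$, and the direction of the line determines $\chi(p)$.
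This fixes $\chi(b)=\chi(p)/\chi(c)$, leaving at most $M$ options for $b$.
Lemma \ref{le:Grid} now gives $tk^3/2=O(Mk^4/r^2)=O(ML^2k^2)$.
\end{proof}

\subsection{Adapting Solymosi's argument to restricted sums} \label{ssec:Soly}

The \emph{multiplicative energy} $E^\times(B)$ of a finite set $B\subset\RR$ is the number of solutions to $x_1x_2=x_3x_4$ with $x_1,\ldots,x_4\in B$.

\begin{lemma} \label{le:Energy}
Let $B$ be a finite non-empty set of positive reals, let $S\subset\RR$ be finite, and let $D\ge0$.
Suppose that for each $x\in B$, at most $D$ elements $y\in B$ satisfy $x+y\notin S$.
Then
\[ E^\times(B)=O\left(|S|^2\log(2|B|)+D|B|^2\right). \]
\end{lemma}
\begin{proof}
The lines through the origin partition $B\times B$ into parts $P$, and $E^\times(B)=\sum_P|P|^2$.
The parts with $|P|<4D$ contribute at most $4D|B|^2$.
Split the other parts into $O(\log(2|B|))$ classes, according to the power of two $\tau$ for which $\tau\le|P|<2\tau$.
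Let $P_1,\ldots,P_N$ be a non-empty class, ordered by slope.
It suffices to show that $N\tau^2\le4|S|^2$.

A point of $P_{i+1}$ is determined by either of its coordinates.
So for each $p\in P_i$, at least $|P_{i+1}|-2D\ge\tau/2$ points $q\in P_{i+1}$ satisfy $p+q\in S\times S$.
The sums $p+q$ with $(p,q)\in P_i\times P_{i+1}$ are distinct, as the two directions are linearly independent.
They lie in the open wedge between the two lines in the first quadrant, and these wedges are disjoint for different $i$.
Therefore $(N-1)\tau^2\le2|S|^2$.

Applying the hypothesis to a single $x$ gives $|S|\ge|B|-D\ge|P_1|-D\ge3\tau/4$, so also $\tau^2\le2|S|^2$.
Adding the two inequalities completes the proof.
\end{proof}

\section{Dual and double numbers} \label{sec:Proof}

We now combine Lemmas \ref{le:Fibers} and \ref{le:Energy} to obtain the main inequality, restated here for convenience.
\vspace{2mm}

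\noindent{\bf Theorem \ref{th:Main}.}
\emph{Every $n$-element subset $A$ of $\DD$ or of $\SSS$ with multiplicity $M\le n/4$ satisfies}
\[ |A+A|^2|AA|+Mn|A+A||AA|=\Omega^*(n^4). \]
\begin{proof}
At most $2M\le n/2$ elements of $A$ are non-invertible.
After possibly replacing $A$ with $-A$, at least $n/4$ elements are invertible and have a positive image under $\pi$.
Partition these elements according to their image, and group the resulting fibers dyadically by size.
Keep the group with the most elements, and trim each of its fibers to the size $k$ of the smallest one.
We obtain a set $C$ of $m$ positive reals and $k$-element fibers $A_x\subset A\cap\pi^{-1}(x)$ for $x\in C$, where
\begin{equation} \label{eq:mk}
k\le M, \qquad mk\le n, \qquad mk=\Omega^*(n).
\end{equation}
We will choose a subset $B\subset C$ and bound its energy from both sides.

\parag{A lower bound from products.}
Let
\[ f(v)=\max_{z\in C}\bigl|\{y\in C : |A_yA_z|<v\}\bigr|. \]
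Then $f(1)=0$, and $f(v)=m$ for $v>n^2$.
Hence some power of two $V$ satisfies $f(2V)-f(V)=\Omega^*(m)$.
Fix $z\in C$ that attains the maximum in $f(2V)$, and set
\[ B=\{y\in C : |A_yA_z|<2V\}, \]
so that $|B|=f(2V)=\Omega^*(m)$.

For each $y\in B$, at least $|B|-f(V)$ elements $y'\in B$ satisfy $|A_yA_{y'}|\ge V$.
This gives $\Omega^*(m^2)$ pairs $(y,y')\in B\times B$ for which $\pi$ maps at least $V$ elements of $AA$ to $yy'$.
These pairs have at most $|AA|/V$ distinct products, so the Cauchy--Schwarz inequality implies
\begin{equation} \label{eq:Lower}
E^\times(B)=\Omega^*\left(\frac{m^4V}{|AA|}\right).
\end{equation}

\parag{An upper bound from sums.}
Set
\[ L=\min\left\{\frac k4,\ \sqrt{\frac{V|A+A|}{Mn}}\right\}
\quad\text{ and }\quad
U=\max\left\{k,\ \frac{Lk^2}{2V}\right\}. \]
Let $S$ be the set of reals to which $\pi$ maps at least $U$ elements of $A+A$.
Then $|S|\le|A+A|/U$.

Suppose that $x,y\in B$ and $x+y\notin S$.
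Then $k\le|A_x+A_y|<U$, which forces $U=Lk^2/(2V)$.
Since $|A_yA_z|<2V$, we get $|A_x+A_y||A_yA_z|<Lk^2$.
By Lemma \ref{le:Fibers} with $X=A_x$ and $Z=A_z$, for each $x$ there are $O(ML^2/k)$ such $y$.
Lemma \ref{le:Energy} thus yields
\begin{equation} \label{eq:Upper}
E^\times(B)=O^*\left(\frac{|A+A|^2}{U^2}+\frac{ML^2m^2}{k}\right).
\end{equation}

\parag{Comparing the bounds.}
Combine \eqref{eq:Lower} with \eqref{eq:Upper} and multiply by $k^4/V$.
As $mk=\Omega^*(n)$, we obtain
\begin{equation} \label{eq:Compare}
\frac{n^4}{|AA|}=O^*\left(\frac{k^4|A+A|^2}{VU^2}+\frac{ML^2m^2k^3}{V}\right).
\end{equation}
By the choice of $L$ and by \eqref{eq:mk}, the second term is at most $m^2k^3|A+A|/n\le Mn|A+A|$.
If $L=k/4$, then
\[ VU^2\ge V\cdot k\cdot\frac{Lk^2}{2V}=\frac{k^4}{8}, \]
and the first term is at most $8|A+A|^2$.
Otherwise,
\[ VU^2\ge\frac{L^2k^4}{4V}=\frac{k^4|A+A|}{4Mn}, \]
and the first term is at most $4Mn|A+A|$.
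In both cases \eqref{eq:Compare} gives $n^4/|AA|=O^*\left(|A+A|^2+Mn|A+A|\right)$, as required.
\end{proof}

\end{document}
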